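\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}

\DeclareMathOperator{\sn}{sn}
\DeclareMathOperator{\cn}{cn}
\DeclareMathOperator{\dn}{dn}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cV}{\mathcal{V}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\title{The exact band of transverse instability of nontrivial-phase solutions
of the elliptic cubic nonlinear Schr\"odinger equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The one-dimensional stationary solutions of the planar cubic nonlinear
Schr\"odinger equation are labeled by an elliptic modulus $k$ and an offset $B$.
Computations of Thelwell, Carter and Deconinck suggested that those with
nontrivial phase are all unstable. For the elliptic equation, focusing or
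defocusing, we determine exactly which transverse wavenumbers are unstable.
Every nontrivial-phase solution is spectrally unstable at a wavenumber
$\rho\neq0$ if and only if
\[
\rho^2<\max\Big\{B-1+\sqrt{(B-1)^2+3},\;\;B-k^2+\sqrt{(B-k^2)^2+3k^4}\Big\}.
\]
All Floquet parameters are allowed, and nothing is assumed small. The proof
writes the Hessian of the wave as the square of a four-gap Dirac operator, up to
a constant. It then uses the complex poles of the wave to rule out windows of
stability below the cutoff. For the hyperbolic equation we obtain explicit
intervals of unstable wavenumbers.
\end{abstract}

\section{Introduction}

We study the cubic nonlinear Schr\"odinger (NLS) equation in the plane,
\begin{equation}\label{E:NLS}
i\psi_t+\alpha\psi_{xx}+\beta\psi_{yy}+|\psi|^2\psi=0,\qquad \alpha,\beta=\pm1 .
\end{equation}
It is {\em elliptic} when $\alpha=\beta$ and {\em hyperbolic} otherwise. The
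values $\alpha=1$ and $\alpha=-1$ make the $x$-direction {\em focusing} and
{\em defocusing}, respectively.

The bounded one-dimensional stationary solutions are, up to symmetries,
$\psi=\phi(x)e^{i\theta(x)+i\lambda t}$ with \cite{carr,TCD}
\begin{subequations}\label{E:wave}
\begin{align}
\phi^2&=\alpha\big(B-2k^2\sn^2(x,k)\big), & \theta'&=c/\phi^2,\\
\lambda&=\tfrac12\alpha(3B-2-2k^2), & c^2&=-\tfrac12B(B-2k^2)(B-2).
\end{align}
\end{subequations}
Let $K$ and $K'$ be the complete elliptic integrals of the first kind with moduli
$k$ and $\sqrt{1-k^2}$. Then $\phi^2$ has periods $2K$ and $2iK'$. Solutions with
$c=0$ have {\em trivial phase} (TP). By a {\em nontrivial-phase} (NTP) solution we
mean one with
\[
0<k<1,\qquad 2k^2<B<2\ \text{ if }\alpha=1,\qquad B<0\ \text{ if }\alpha=-1 .
\]
These fill the interior of the parameter region. Plane waves, solitons and TP
solutions lie on its boundary.

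One-dimensional perturbations are well understood. Gallay and
H\u{a}r\u{a}gu\c{s} \cite{GH} treated those with the period of $\phi$. Bottman,
Deconinck and Nivala \cite{BDN} proved that all defocusing solutions are
spectrally stable, and the focusing spectrum is described in \cite{DS,DU}. The
last three papers rely on integrability, which is lost once the perturbation
depends on $y$.

The transverse instability of solitons and its cutoff wavenumber are classical
\cite{ZR,KT,KP}. For TP solutions there are asymptotic and numerical studies
\cite{CD}, and proofs of instability \cite{HSS,NM} based on the criterion of
Rousset and Tzvetkov \cite{RT}. NTP solutions were first considered by Infeld and
Ziemkiewicz \cite{IZ}. Thelwell, Carter and Deconinck \cite{TCD} surveyed them
numerically and reported instability at every sampled transverse wavenumber
$\rho\in[0,4]$. The closest rigorous work is that of Audiard and Rodrigues
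\cite{AR}. For a wide class of Schr\"odinger equations, they proved that periodic
plane waves are unstable in the small-amplitude and large-period regimes.

These results on periodic waves exhibit some unstable perturbation. Our aim is to
find all the unstable wavenumbers. We prove that an NTP solution of the elliptic
NLS equation is unstable at $\rho\ne0$ if and only if $|\rho|<\rho_c$, where
\begin{equation}\label{E:rhoc}
\rho_c^2=\max\Big\{B-1+\sqrt{(B-1)^2+3},\;\;B-k^2+\sqrt{(B-k^2)^2+3k^4}\Big\}.
\end{equation}
This is Theorem~\ref{T:ell}. It confirms that all these solutions are
transversely unstable, and it corrects the report of short-wave instability in
\cite{TCD}. Table~\ref{T:limits} lists boundary values of \eqref{E:rhoc}. The
soliton entries are the known cutoffs, the gray one being that of Kuznetsov and
Turitsyn \cite{KT}. For the hyperbolic equation our result, Theorem~\ref{T:hyp},
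is partial: it gives unstable intervals, but not the whole unstable set.

\begin{table}[t]
\centering
\begin{tabular}{|c|l|l|l|}
\hline
& Limit & Solution type & Limit of $\rho_c^2$\\
\hline\hline
$\alpha=1$ & $B\to2k^2$ & cn-type & $2k^2-1+2\sqrt{1-k^2+k^4}$\\
& $B\to2$ & dn-type & $2-k^2+2\sqrt{1-k^2+k^4}$\\
& $k\to1$ & bright soliton & $3$\\
\hline
$\alpha=-1$ & $B\to0$ & sn-type & $1$\\
& $k\to1$ & gray soliton & $B-1+\sqrt{(B-1)^2+3}$\\
\hline
\end{tabular}
\caption{The cutoff \eqref{E:rhoc} at the boundary of the NTP region.}
\label{T:limits}
\end{table}

\section{The linear stability problem}\label{S:linear}

Put $N=\alpha\phi^2=B-2k^2\sn^2x$ and $\gamma=\alpha c$. Reflecting $x$ if
necessary, we take $\gamma>0$. Define
\begin{gather*}
\eta_1=\tfrac B2,\qquad \eta_2=\tfrac B2-k^2,\qquad \eta_3=\tfrac B2-1,\qquad
\Lambda=\eta_1+\eta_2+\eta_3=\alpha\lambda,\\
\ell=\frac{N'}N,\qquad \tau=-\frac\gamma N=-\theta',\qquad
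\tau_j=-\frac\gamma{2\eta_j},\qquad T=\tau_1+\tau_2+\tau_3 .
\end{gather*}
Throughout, $\{j,j',j''\}=\{1,2,3\}$. From $\gamma^2=-4\eta_1\eta_2\eta_3$ we get
$\tau_{j'}\tau_{j''}=-\eta_j$. The differential equation
$N'^2=16\prod_j(\eta_j-N/2)$ gives
\begin{equation}\label{E:ell}
\ell^2=4(\Lambda+T\tau-\tau^2)-2N,\qquad \tau'=-\ell\tau,\qquad
\ell'=4\tau^2-2T\tau-N .
\end{equation}

We perturb the solution to $(\phi+u+iv)e^{i\theta+i\lambda t}$, linearize, and
take $(u,v)=W(x)e^{i\rho y+\Omega t}+c.c.$ with $W=(U,V)$. The result is the
spectral problem of \cite{TCD}, which we write as
\begin{equation}\label{E:spec}
(H+s-\omega\sigma)W=0,\qquad s=\alpha\beta\rho^2,\qquad i\omega=\alpha\Omega .
\end{equation}
Here
\[
H=-\partial_x^2+J(2\tau\partial_x+\tau')+\tau^2+\Lambda-\diag(3N,N),\qquad
J=\begin{pmatrix}0&-1\\1&0\end{pmatrix},\qquad \sigma=iJ .
\]
A function has {\em Floquet parameter} $\mu\in\mathbb R$ if
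$W(x+2K)=e^{i\mu}W(x)$. It is {\em periodic} if $\mu=0$ and {\em antiperiodic} if
$\mu=\pi$. For each $\mu$, the operator $H$ is self-adjoint in $L^2(0,2K)$, is
bounded below, and has compact resolvent. The wave is {\em spectrally unstable at
$\rho$} if \eqref{E:spec} has a nonzero solution with some Floquet parameter and
with $\re\Omega>0$. Otherwise it is {\em spectrally stable at $\rho$}.

The operator $H+\diag(2N,0)$ commutes with $J$. Pairing \eqref{E:spec} with $JW$
and taking the real part therefore gives, for every real $s$,
\begin{equation}\label{E:upper}
|\re\Omega|\le\max\phi^2 .
\end{equation}
By the analytic Fredholm theorem, the eigenvalues $\omega$ for fixed $\mu$ and $s$
thus form a discrete set.

We use two other forms of \eqref{E:spec}. For $(a,b)=W/\phi$ it reads
\begin{subequations}\label{E:ab}
\begin{align}
a''+\ell a'+2\tau b'&=(s-2N)a+i\omega b,\\
b''+\ell b'-2\tau a'&=sb-i\omega a .
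\end{align}
\end{subequations}
The functions $\Phi_\pm=\phi e^{\pm i\theta}$ solve $\Phi''=(\Lambda-N)\Phi$, and
$w_\pm=\Phi_\pm(a\pm ib)$ satisfy
\begin{equation}\label{E:w}
-w_\pm''+(\Lambda-N+s\pm\omega)w_\pm=2N\Phi_\pm a=Nw_\pm+\alpha\Phi_\pm^2w_\mp .
\end{equation}
For real $\omega$, the quadratic form of $H+s-\omega\sigma$ is
\begin{equation}\label{E:form}
\frac12\sum_\pm\int_0^{2K}\Big(|w_\pm'|^2+(\Lambda-N+s\pm\omega)|w_\pm|^2\Big)dx
-2\int_0^{2K}N|U|^2dx .
\end{equation}

Let $E(\mu,\omega)$ be the lowest eigenvalue of $H-\omega\sigma$ for real $\omega$.
It is continuous, it is concave in $\omega$, and it tends to $-\infty$ as
$|\omega|\to\infty$, uniformly in $\mu$. Hence
\[
G(\mu)=\max_{\omega\in\mathbb R}E(\mu,\omega)
\]
is continuous, and the maximizers form a bounded set. Complex conjugation gives
$E(-\mu,-\omega)=E(\mu,\omega)$, so $G(\mu)=E(\mu,0)$ for $\mu=0$ and $\mu=\pi$.

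\begin{lemma}\label{L:cut}
$G(\mu)\ge\min\{G(0),G(\pi)\}$ for every $\mu$.
\end{lemma}

\begin{proof}
At a maximizing $\omega$, the form $\langle\sigma W,W\rangle$ is not definite on
the lowest eigenspace, since otherwise a small change of $\omega$ would increase
$E$. So some eigenfunction $W$ has
$\langle\sigma W,W\rangle=2\int\im(\bar UV)\,dx=0$, and then
$\langle HW,W\rangle=G(\mu)\|W\|^2$. Choose $x_0$ where $\im(\bar UV)=0$. After
multiplying $W$ by a constant phase, $W(x_0)=e^{-i\mu/2}W_0$ and
$W(x_0+2K)=e^{i\mu/2}W_0$ with $W_0\in\mathbb R^2$. On $[x_0,x_0+2K]$, the function
$\re W$ then has periodic boundary values and $\im W$ has antiperiodic ones. The
form of $H$ has real coefficients, so its value at $W$ is the sum of its values at
$\re W$ and $\im W$. This sum is at least $G(0)\|\re W\|^2+G(\pi)\|\im W\|^2$.
\end{proof}

\section{The spectral problem in the complex plane: Frobenius' method}
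\label{S:complex}

The coefficients of \eqref{E:ab} are elliptic functions with periods $2K$ and
$2iK'$. They are singular at the zeros and at the poles of $N$.

The zeros cause no branching. Near a zero, $\Phi_\pm$ and $w_\pm$ solve linear
equations with holomorphic coefficients, and $a\pm ib=w_\pm/\Phi_\pm$. A period
cell contains two zeros of $N$, one with $N'=2i\gamma$ and one with $N'=-2i\gamma$.
Since $\Phi_\pm'/\Phi_\pm=(N'/2\pm i\gamma)/N$, each of $\Phi_\pm$ has a simple
zero at one of them and does not vanish at the other. Thus, away from the pole of
$N$, each of $a\pm ib$ has at most one simple pole per cell, at a fixed location.

Near the pole, put $z=x-iK'$. Then
\[
N=-2z^{-2}+\tfrac23\Lambda+O(z^2),\qquad
\ell=-2z^{-1}-\tfrac23\Lambda z+O(z^3),\qquad \tau=\tfrac12\gamma z^2+O(z^4).
\]
This is a regular singular point. For $a=\sum a_nz^n$ and $b=\sum b_nz^n$ we find
\begin{align*}
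(n+1)(n-4)a_n&=\big(s+\tfrac23\Lambda(n-4)\big)a_{n-2}+i\omega b_{n-2}
-\gamma(n-3)b_{n-3}+\cdots,\\
n(n-3)b_n&=\big(s+\tfrac23\Lambda(n-2)\big)b_{n-2}-i\omega a_{n-2}
+\gamma(n-3)a_{n-3}+\cdots .
\end{align*}
The omitted terms have index at most $n-4$ and vanish in the equations used here.
With free constants $A$ and $C$, the series begin
\begin{equation}\label{E:series}
a=\frac Az+\frac{2\Lambda-s}6Az-\frac{i\omega}6Cz^2+\cdots,\qquad
b=C+\frac{i\omega}2Az+\frac{\gamma A-sC}2z^2+\cdots .
\end{equation}
The left-hand sides vanish for $b_3$ and $a_4$. The corresponding right-hand sides
are
\begin{equation}\label{E:obstruction}
(s+\tfrac23\Lambda)b_1-i\omega a_1=\tfrac23i\omega sA,\qquad
sa_2+i\omega b_2-\gamma b_1=-\tfrac23i\omega sC .
\end{equation}

Let $\cV$ be the two-dimensional space of solutions with $A=C=0$. They are
holomorphic, are $O(z^3)$, and are parametrized by $(b_3,a_4)$. By
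\eqref{E:obstruction}, a general solution is a Laurent series plus $\log z$ times
the element of $\cV$ with $b_3=\frac29i\omega sA$ and $a_4=-\frac2{15}i\omega sC$.
The monodromy around the pole is therefore $I+\nu$, where $\nu$ maps into $\cV$ and
vanishes on $\cV$. There are two cases.
\begin{itemize}
\item If $\omega s=0$, then $\nu=0$ and all solutions are meromorphic in $\mathbb C$.
\item If $\omega s\ne0$, then the kernel of $\nu$ is exactly $\cV$.
\end{itemize}

\begin{lemma}\label{L:pole}
Let $\omega s\ne0$. Suppose that \eqref{E:spec} has two independent solutions with
the same Floquet parameter $\mu$. Then \eqref{E:ab} has a nonzero solution on the
segment from $iK'$ to $2K+iK'$ which is holomorphic and vanishes to third order at
both ends.
\end{lemma}

\begin{proof}
Consider solutions near $K+iK'$, and let $\cV$ and $\nu$ refer to the pole
$2K+iK'$. Let $M_-$ and $M_+$ be the maps $(a,b)\mapsto(a,b)(\cdot+2K)$ obtained by
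continuing below and above this pole. With a suitable orientation of the loop,
$M_+=M_-(I+\nu)$. The strips $|\im x|<K'$ and $K'<\im x<3K'$ differ by a period, so
both $M_\pm$ are similar to the monodromy along the real axis. Since $\nu^2=0$,
\[
\Pi(t)=\det\big(M_-(I+t\nu)-e^{i\mu}\big)=\det\big(M_--e^{i\mu}+te^{i\mu}\nu\big),
\]
and this polynomial has degree at most two. We have $\Pi(1)=0$. Also
$\Pi(0)=\Pi'(0)=0$, because $M_--e^{i\mu}$ has rank at most two. Hence
$\Pi\equiv0$.

Take a basis whose first two vectors span $\cV$. The only nonzero $2\times2$ block
of $\nu$ is the upper right one, $\nu_{12}$, and it is invertible. The coefficient
of $t^2$ in $\Pi$ is $e^{2i\mu}\det\nu_{12}\det M_{21}$, where $M_{21}$ is the lower
left block of $M_-$. So $\det M_{21}=0$, which means $M_-\cV\cap\cV\neq\{0\}$. The
elements of $M_-\cV$ are holomorphic and vanish to third order at $iK'$.
\end{proof}

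\subsection*{Remarks}
\begin{itemize}
\item Lemma~\ref{L:pole} plays the role of Ince's theorems on the non-coexistence
of periodic solutions of scalar equations \cite{MW}.
\item The next section uses the case $\omega=0$. That meromorphic solutions force
finitely many spectral gaps is an idea developed by Gesztesy and Weikard \cite{GW}
from a theorem of Picard.
\end{itemize}

\section{The spectrum of the Hessian}\label{S:dirac}

\subsection{A Dirac operator}

Introduce the real self-adjoint operator
\[
D=-J\partial_x-\tau+P,\qquad
P=\begin{pmatrix}2\tau-T&\ell\\ \ell&T-2\tau\end{pmatrix},
\]
and the constant $\kappa>0$ with
$\kappa^2=T^2+3\Lambda=\frac12\sum_j(\tau_{j'}-\tau_{j''})^2$. Since $PJ=-JP$,
\[
D^2=(J\partial_x+\tau)^2-(JP'+2\tau P)+P^2 .
\]
By \eqref{E:ell}, $JP'+2\tau P=\diag(N,-N)$ and $P^2=\kappa^2+\Lambda-2N$. Therefore
\begin{equation}\label{E:square}
H=D^2-\kappa^2 .
\end{equation}
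For each $\mu$, the eigenvalues of $H$ are the numbers $\zeta^2-\kappa^2$, where
$\zeta$ runs over the eigenvalues of $D$ with multiplicity.

Let $f_0=1$, $f_1=\sn x$, $f_2=\cn x$ and $f_3=\dn x$. Under translation by $2K$ and
$2iK'$, these functions have the four possible pairs of multipliers $(\pm1,\pm1)$.
Of them, $f_0$ and $f_3$ are periodic, and $f_1$ and $f_2$ are antiperiodic. For
$j\ge1$ put $S_j=\Lambda-\eta_j=-\tau_j(T-\tau_j)$. Since $f_j^2$ is a multiple of
$\eta_j-N/2$,
\[
f_j''=(S_j-N)f_j,\qquad \ell f_j=2(1-\tau/\tau_j)f_j',\qquad
\ell f_j'=(2\tau_j\tau+2S_j-N)f_j .
\]
Let $\cE_j$ be the span of $X_j$ and $Z_j$, where
\[
X_0=(0,\phi),\quad Z_0=(\phi',-\tau\phi),\qquad
X_j=\phi\,(f_j,0),\quad Z_j=\phi\tau\,(f_j,-f_j'/\tau_j)\quad(j\ge1).
\]
These identities and \eqref{E:ell} give
\begin{align*}
DX_0&=TX_0+3Z_0, & DZ_0&=\Lambda X_0-TZ_0,\\
DX_j&=-TX_j+Z_j, & DZ_j&=3\eta_jX_j+(T-2\tau_j)Z_j .
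\end{align*}
So $D$ has two distinct eigenvalues on each $\cE_j$, namely
\begin{equation}\label{E:eight}
\pm\kappa\ \text{ on }\cE_0,\qquad -\tau_j\pm r_j\ \text{ on }\cE_j,\qquad
r_j=\sqrt{\tau_{j'}^2-\tau_{j'}\tau_{j''}+\tau_{j''}^2}\,.
\end{equation}
Put $d_j=|\eta_{j'}-\eta_{j''}|$. Then $\kappa^2-\tau_j^2-r_j^2=S_j$ and
$4\tau_j^2r_j^2=S_j^2+3d_j^2$. Hence $H$ vanishes on $\cE_0$, and its eigenvalues on
$\cE_j$ are $-s_j<0$ and $h_j>0$, where
\begin{equation}\label{E:sj}
s_j=\sqrt{S_j^2+3d_j^2}+S_j,\qquad h_j=\sqrt{S_j^2+3d_j^2}-S_j,
\end{equation}
\[
(S_1,d_1)=(B-1-k^2,\,1-k^2),\qquad (S_2,d_2)=(B-1,\,1),\qquad
(S_3,d_3)=(B-k^2,\,k^2).
\]
The number $s_j$ increases with $S_j$ and with $d_j$, so $s_1<s_2$. Formula
\eqref{E:rhoc} reads $\rho_c^2=\max\{s_2,s_3\}$. We write $\zeta_j$ for the
eigenvalue of $D$ on $\cE_j$ of smaller modulus, so that $\zeta_j^2=\kappa^2-s_j$.

\subsection{The band structure}

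\begin{lemma}\label{L:edges}
The eight numbers \eqref{E:eight} are distinct. They are exactly the simple periodic
and antiperiodic eigenvalues of $D$.
\end{lemma}

\begin{proof}
We work with $(a,b)=W/\phi$. A solution of $DW=\zeta W$ solves \eqref{E:ab} with
$\omega=0$ and $s=\kappa^2-\zeta^2$, so it is meromorphic. Translations by $2K$ and
$2iK'$ thus act on these solutions by commuting matrices $M(\zeta)$ and
$\tilde M(\zeta)$. Both have determinant one, because the Wronskian
$N(a\tilde b-b\tilde a)$ of two solutions is constant.

We first show that a solution with the multipliers of $f_j$ lies in $\cE_j$.
Consider any linear combination of such solutions, for various $\zeta$, with $A=C=0$
in \eqref{E:series}. Then $a,b=O(z)$, so $f_j\,(a\pm ib)$ is an elliptic function
with at most one simple pole per cell. It is therefore constant. It vanishes at the
zero of $f_j$, where $N=2\eta_j\ne0$, or at $iK'$ if $j=0$. Hence the combination is
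zero. The span of all such solutions has dimension at most two, so it equals
$\cE_j$.

Let $\zeta$ be a simple periodic or antiperiodic eigenvalue. Its eigenfunction is an
eigenvector of $\tilde M$. It is also an eigenvector of the reflection
\begin{equation}\label{E:refl}
(U,V)(x)\mapsto(U,-V)(-x),
\end{equation}
which commutes with $D$ and conjugates $\tilde M$ to $\tilde M^{-1}$. So its
multiplier under $\tilde M$ is $\pm1$, and it lies in some $\cE_j$.

Conversely, suppose that an eigenvalue $\zeta$ of $D$ on $\cE_j$ is double, that is,
$M(\zeta)=\pm I$. Differentiating $M\tilde M=\tilde MM$ shows that $\tilde M$ commutes
with
\[
\frac{dM}{d\zeta}=\pm J\int_0^{2K}Y^{\mathsf T}Y\,dx,
\]
where $Y$ is the real fundamental matrix of $DW=\zeta W$ with $Y(0)=I$. This matrix
has distinct eigenvalues, so $\tilde M$ is diagonalizable. As $\tilde M$ has
determinant one and an eigenvalue $\pm1$, it equals $\pm I$. Then all solutions lie in
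$\cE_j$. This is impossible, since $D$ has two distinct eigenvalues there. Finally, if
two of the eight numbers were equal, their common value would be a double eigenvalue.
\end{proof}

We recall the Floquet theory of periodic Dirac operators \cite{BES,KK}. One has
$\operatorname{tr}M(\zeta)=2\cos p(\zeta)$, where the quasimomentum $p$ maps the upper
half-plane holomorphically into itself and is continuous up to $\mathbb R$. On the
bands, $p$ is real and strictly increasing. In an open gap, $\im p>0$ and $R=\re p$ is a
constant multiple of $\pi$. The ends of the open gaps are the simple periodic and
antiperiodic eigenvalues. Increments of $R$ depend continuously on the coefficients.
We normalize $R(-\kappa)=0$.

\begin{lemma}\label{L:bands}
The operator $D$ has four open gaps. One has right end $-\kappa$ and $R=0$. Two others
are $(\zeta_1,\zeta_2)$, with $R=\pi$, and $(\zeta_3,\kappa)$, with $R=2\pi$. The fourth
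has antiperiodic ends and lies outside $[-\kappa,\kappa]$. Moreover
$\zeta_1<\zeta_2<-\zeta_1$.
\end{lemma}

\begin{proof}
The number $R(\kappa)\in2\pi\mathbb Z$ does not change as $k\downarrow0$ with $B$ fixed.
At $k=0$ the period is $\pi$, the coefficients are constant, and the solutions have
squared wavenumber $(\zeta+\tau_1)^2-\tau_3^2$. At the two points
$\zeta=\mp(\tau_1-\tau_3)$, whose modulus is $\kappa$, this equals $0$ and
$4(\eta_1-\eta_3)=4$. Hence $R(\kappa)=2\pi$.

The only gap ends in $(-\kappa,\kappa)$ are $\zeta_1,\zeta_2,\zeta_3$. So $\zeta_1$ and
$\zeta_2$ bound the gap with $R=\pi$, and $\zeta_3$ bounds a gap together with $\kappa$
or $-\kappa$. Since $s_1<s_2$, we have $|\zeta_1|>|\zeta_2|$. It remains to check that
$\zeta_1+\zeta_2<0$ and $\zeta_1<\zeta_3$.

If $\alpha=-1$, then $\tau_1>\tau_2>\tau_3>0$ and $\zeta_j=r_j-\tau_j$. Both claims follow
from $r_1<\tau_2<r_3$ and $r_2<\tau_1$. If $\alpha=1$, then $\tau_2<\tau_1<0<\tau_3$. Here
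$\zeta_j=|\tau_j|-r_j$ for $j=1,2$, and $\zeta_3=r_3-\tau_3$. Both claims follow from
$r_1>\max\{|\tau_2|,\tau_3\}$ and $r_2,r_3>|\tau_1|$.
\end{proof}

In particular, the only negative periodic eigenvalue of $H$ is $-s_3$, in agreement with
the count in \cite{GH}. The negative antiperiodic eigenvalues are $-s_2$ and $-s_1$. All
three are simple, and
\begin{equation}\label{E:G}
G(0)=-s_3,\qquad G(\pi)=-s_2 .
\end{equation}

\section{Simplicity of the lowest eigenvalue}\label{S:simple}

For $0<s<s_3$ and for $s_1<s<s_2$, the operator $H+s$ has exactly one negative periodic
or antiperiodic eigenvalue, and instability follows by a standard argument. This leaves
the interval $s_3\le s\le s_1$, which is nonempty for every admissible $B<3/4$ once $k$ is
small. In its interior the two counts are $0$ and $2$, and they decide nothing. We shall
find the instability at a collision of two frequencies $\omega$, at an intermediate value
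of $\mu$. The next two lemmas prevent these frequencies from passing through each other.

\begin{lemma}\label{L:zero}
For every $\mu$, the negative eigenvalues of $H$ are simple.
\end{lemma}

\begin{proof}
We may assume $0<\mu<\pi$. In $(-\kappa,\kappa)$ the operator $D$ has two eigenvalues, both
simple, one in $(-\kappa,\zeta_1)$ and one in $(\zeta_2,\zeta_3)$. If the lemma fails, these
are $-\zeta_0$ and $\zeta_0$. Then $0<-\zeta_1<\zeta_0<\zeta_3$ and
$R(\zeta_0)+R(-\zeta_0)=2\pi$.

Extend $p$ across the bands by reflection, and set
\[
F(\zeta)=p(\zeta)+p(-\zeta)-2\pi .
\]
Since $p$ preserves the upper half-plane, it has at most a simple pole at infinity. So the
even function $F$ is holomorphic on the Riemann sphere slit along the four closed gaps and
their mirror images. It is continuous up to both sides of the slits, and
$\re F=R(\zeta)+R(-\zeta)-2\pi$ on $\mathbb R$.

On $[-\zeta_1,\zeta_3]$ the function $F$ is real. It is positive at both ends and zero at
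$\zeta_0$. So it either takes negative values there or has a multiple zero. In both cases,
for small $\delta>0$, the function $F+\delta$ has at least two zeros in $\re\zeta>0$, counted
with multiplicity. By evenness it has at least four zeros.

We now count the zeros by the argument principle. On the gap with $R=0$ we have
$-\zeta\ge\kappa$. On the gap with $R=\pi$ we have $-\zeta>\zeta_1$, and on the gap with
$R=2\pi$ we have $-\zeta\ge-\kappa$. Hence $\re F\ge0$ on these three gaps and on their mirror
images. At an interior point of the fourth gap where $\re F<0$, the point $-\zeta$ therefore
lies in a band, and $\im F\ne0$. Thus $F+\delta$ has no zero on the slits if $\delta$ is small.

Along the fourth gap $\re F$ is monotone. The part of that gap where $\re F<-\delta$ is
therefore empty, or is an interval containing an end of a slit. It follows that
$\re(F+\delta)<0$ on at most two arcs of the whole boundary, one for the fourth gap and one
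for its mirror image. A closed curve that lies in the open left half-plane along only $n$ arcs
winds at most $n$ times around the origin. So $F+\delta$ has at most two zeros, a
contradiction.
\end{proof}

\begin{lemma}\label{L:nonzero}
Let $s_3\le s\le s_1$, let $\omega\ne0$ be real, and suppose that $E(\mu,\omega)=-s$. Then this
eigenvalue is simple.
\end{lemma}

\begin{proof}
By assumption, the form \eqref{E:form} is nonnegative for the Floquet parameter $\mu$. The
first band of the Lam\'e operator $-\partial_x^2+\Lambda-N$ is $[\eta_3,\eta_2]$, with edge
eigenfunctions $\dn x$ and $\cn x$. In \eqref{E:form}, let the component $w_\pm$ with
$\pm\omega=-|\omega|$ be a Bloch function from this band with the required multiplier. Let the
other component vanish. Then $|U|=|w_\pm|/2$, and we obtain
\begin{equation}\label{E:om1}
|\omega|\le s+\eta_2-\min N .
\end{equation}

Suppose that the eigenvalue is not simple, and let $(a,b)$ be the solution given by
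Lemma~\ref{L:pole}. We regard it as a function of $x\in[0,2K]$. On the segment between the
poles,
\[
N(x+iK')=-m(x),\qquad m=\frac2{\sn^2x}-B\ge2-B>0 .
\]
Since $a$ and $b$ vanish to third order at the ends, no boundary terms arise below.

\smallskip
{\em The case $\alpha=1$.} On the segment, $\Phi_\pm$ are constant multiples of
$\sqrt m\,e^{\mp i\int\tau}$, and $\tau=\gamma/m$ is real. So
$w_\pm=\sqrt m\,e^{\mp i\int\tau}(a\pm ib)$ satisfy the first equality in \eqref{E:w}, with
$\Phi_\pm$ rescaled accordingly. Multiplying by $\bar w_\pm$, adding and integrating, we find
\[
\sum_\pm\int_0^{2K}\Big(|w_\pm'|^2+(\Lambda+m+s\pm\omega)|w_\pm|^2\Big)dx
+4\int_0^{2K}m^2|a|^2dx=0 .
\]
But $\Lambda+m\ge\eta_2+1$, and $|\omega|\le s+\eta_2$ by \eqref{E:om1}. The left-hand side is
positive, a contradiction.

\smallskip
{\em The case $\alpha=-1$.} Since $S_1<S_3$, the inequality $s_3\le s_1$ forces $d_3<d_1$, that
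is, $k^2<1/2$. Also $s<s_2<1$. Put $\xi=-\eta_2=k^2-B/2$ and $n=\phi^2$, so that $n\le2\xi$. For
a positive weight $g$, let
\[
Q_g[a,b]=\int_0^{2K}\Big[g\big(|a'|^2+|b'|^2+s|a|^2+s|b|^2-2\omega\im(\bar ab)\big)
+2g^2|a|^2-4\gamma\re(\bar ab')\Big]dx .
\]
When $N=-g$, this is the form obtained from \eqref{E:ab} by multiplying the two equations by
$g\bar a$ and $g\bar b$ and integrating. Thus $Q_n$ is the form \eqref{E:form}, and our solution
has $Q_m[a,b]=0$. As $a$ and $b$ vanish at both ends, they are also admissible test functions on
the real axis, for any $\mu$. Hence
\begin{equation}\label{E:compare}
Q_m[a,b]-Q_n[a,b]\le0 .
\end{equation}

We claim that
\begin{equation}\label{E:om2}
\omega^2\le8\xi+1 .
\end{equation}
For $\xi\le6$ this follows from \eqref{E:om1}, which gives $|\omega|\le1+\xi$. For $\xi>6$, test
$Q_n$ with constant vectors times $e^{iqx}$, where $q\in(\mu+2\pi\mathbb Z)/(2K)$. Nonnegativity
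gives
\[
(\omega-vq)^2\le(q^2+s)(q^2+s+4\xi),\qquad v=2\gamma/\langle n\rangle,
\]
where $\langle n\rangle$ is the mean of $n$. As $\pi/K\le2$, we can choose $|q|\le2$ with
$\omega q\le0$. Then $|\omega|+v|q|\le(1+|q|)\sqrt{4\xi+5}$. Moreover
\[
v^2\ge\frac{\gamma^2}{\xi^2}=\frac{4(\xi-k^2)(\xi+1-k^2)}\xi\ge4\xi-1 .
\]
So $v\ge2\sqrt\xi-1/(2\sqrt\xi)$, while $\sqrt{4\xi+5}\le2\sqrt\xi+5/(4\sqrt\xi)$. Hence
$|\omega|\le2\sqrt\xi+19/(4\sqrt\xi)$ and $\omega^2\le4\xi+23$, which proves \eqref{E:om2}.

Next put $\chi=\sn^2x$ and $h=m-n=2(\chi^{-1}-k^2\chi)$. Then
\[
h\ge2(1-k^2)>1,\qquad m+n\ge4\xi+2-2k^2>4\xi+1 .
\]
From $\chi'^2=4\chi(1-\chi)(1-k^2\chi)$ we get $\chi'^2/\chi-\chi''=h\chi$. Together with
$-dh/d\chi\ge h/\chi$, this gives $-(h\chi')'\ge h^2\chi\ge h\chi$. Therefore
\[
\int_0^{2K}h|b'|^2dx=\int_0^{2K}\Big(h\chi^2\big|(b/\chi)'\big|^2
-\frac{(h\chi')'}\chi|b|^2\Big)dx\ge\int_0^{2K}h|b|^2dx .
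\]
The terms containing $\gamma$ cancel in $Q_m-Q_n$, and we conclude that
\[
Q_m[a,b]-Q_n[a,b]\ge\int_0^{2K}h\Big(|b|^2+(8\xi+2)|a|^2-2|\omega||a||b|\Big)dx .
\]
By \eqref{E:om2} the right-hand side is positive. This contradicts \eqref{E:compare}.
\end{proof}

\section{The unstable wavenumbers}\label{S:results}

Recall the numbers $s_j$ and $h_j$ of \eqref{E:sj}, and that $\rho_c^2=\max\{s_2,s_3\}$.

\begin{theorem}\label{T:ell}
Let $\alpha=\beta=\pm1$, and consider any NTP solution of \eqref{E:NLS}.
\begin{enumerate}
\item[(a)] It is spectrally unstable at every $\rho$ with $0<|\rho|<\rho_c$.
\item[(b)] It is spectrally stable at every $\rho$ with $|\rho|\ge\rho_c$. If $|\rho|>\rho_c$, the
linearized flow at wavenumber $\rho$ is bounded on $H^1(\mathbb R)$, uniformly in time.
\item[(c)] If $0<\rho^2<s_3$, there is a periodic mode with real growth rate
$\Omega\ge\sqrt{\rho^2(s_3-\rho^2)}$. If $s_1<\rho^2<s_2$, there is an antiperiodic mode with real
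growth rate $\Omega\ge\sqrt{(\rho^2-s_1)(s_2-\rho^2)}$.
\end{enumerate}
\end{theorem}

\begin{proof}
Here $s=\rho^2$.

(b) Fix $\mu$, let $\omega_\mu$ maximize $E(\mu,\cdot)$, and put
$\cL_\mu=H+s-\omega_\mu\sigma$. By Lemma~\ref{L:cut} and \eqref{E:G},
$\cL_\mu\ge s-\rho_c^2\ge0$. Let $W$ solve \eqref{E:spec} with $\im\omega\ne0$. Pairing with $W$
gives $\langle\sigma W,W\rangle=0$, and then $\langle\cL_\mu W,W\rangle=0$. Hence
$(\omega-\omega_\mu)\sigma W=\cL_\mu W=0$, and $W=0$.

The linearized flow $\alpha JW_t=(H+s)W$ conserves the forms of $H+s$ and $\sigma$, and therefore
that of $\cL_\mu$. If $s>\rho_c^2$, this form is equivalent to the squared $H^1$ norm. The
equivalence is uniform in $\mu$ because $\omega_\mu$ is bounded. The Bloch decomposition of
$H^1(\mathbb R)$ gives the stated bound.

(c) We use the classical reduction to a self-adjoint problem, as in \cite{Gr}. For $\mu=0$ or
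$\mu=\pi$, the reflection \eqref{E:refl} splits the function space into an even and an odd part.
The operator $H+s$ preserves these parts, with restrictions $\cL_e$ and $\cL_o$, and $J$ exchanges
them. The spaces $\cE_2$ and $\cE_3$ are even. Put $(\delta_e,\delta_o)=(s_3-s,\,s)$ in the periodic
case and $(\delta_e,\delta_o)=(s_2-s,\,s-s_1)$ in the antiperiodic case. By Section~\ref{S:dirac},
$\cL_e$ has lowest eigenvalue $-\delta_e<0$, and $\cL_o\ge\delta_o>0$. Eliminating the odd part of
$W$ from \eqref{E:spec} gives
\[
\big(\cL_e+\Omega^2J^{\mathsf T}\cL_o^{-1}J\big)W_e=0 .
\]
The lowest eigenvalue of this operator is continuous in $\Omega>0$. It is negative if
$\Omega^2<\delta_e\delta_o$. With $C_0=2\max\phi^2$ we have $0<J^{\mathsf T}\cL_oJ\le\cL_e+C_0$, so
the operator is at least $\cL_e+\Omega^2(\cL_e+C_0)^{-1}\ge2\Omega-C_0$. Its lowest eigenvalue thus
vanishes at some $\Omega\ge\sqrt{\delta_e\delta_o}$.

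(a) By (c), only $s_3\le s\le s_1$ remains. Then $G(0)\ge-s>G(\pi)$. Let $\mu_*<\pi$ be the largest
point of $[0,\pi]$ where $G\ge-s$, and let $\omega_*$ maximize $E(\mu_*,\cdot)$. Then
$E(\mu_*,\omega_*)=-s$. This eigenvalue is simple, by Lemma~\ref{L:zero} if $\omega_*=0$ and by
Lemma~\ref{L:nonzero} otherwise. So $E$ extends holomorphically to complex $(\mu,\omega)$ near
$(\mu_*,\omega_*)$ and remains an eigenvalue of $H-\omega\sigma$ \cite{Kato}.

The function $E(\mu_*,\cdot)+s$ vanishes at $\omega_*$. It does not vanish identically, since the
eigenvalues of \eqref{E:spec} are discrete. By Hurwitz's theorem, $E(\mu,\cdot)+s$ has a zero
$\omega$ near $\omega_*$ for every real $\mu$ slightly larger than $\mu_*$. This zero is not real,
because $G(\mu)<-s$. Its conjugate is also a zero, and one of the two gives $\re\Omega>0$.
\end{proof}

\begin{theorem}\label{T:hyp}
Let $\alpha=-\beta=\pm1$. Every NTP solution has a periodic mode with real $\Omega>0$ whenever
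$0<\rho^2<h_3$. It has an antiperiodic mode with real $\Omega>0$ whenever $\rho^2$ lies strictly
between $h_1$ and $h_2$.
\end{theorem}

\begin{proof}
Now $s=-\rho^2$, and $H+s=D^2-\zeta^2$ with $\zeta=\sqrt{\kappa^2+\rho^2}$. Take $\mu=0$ in the first
case and $\mu=\pi$ in the second. By Lemma~\ref{L:edges}, $D$ has exactly three simple eigenvalues in
$(-\zeta,\zeta)$, and all others there are double. So $H+s$ has an odd number of negative eigenvalues.

By Lemma~\ref{L:bands}, one of $\pm\zeta$ lies in an open gap, and the other is not a simple
eigenvalue. Hence the kernel of $H+s$ is trivial, or it consists of all solutions of one Dirac
equation. In the latter case $\langle JW_1,W_2\rangle\ne0$ for a real basis of the kernel, since this
is $2K$ times a Wronskian. The perturbation $-\alpha\Omega J$ then moves the two zero eigenvalues off
the real axis.

Consequently, for small $\Omega>0$, the real operator $H+s-\alpha\Omega J$ is invertible and has an
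odd number of negative eigenvalues, counted algebraically. For $\Omega>\max\phi^2$ it has no real
eigenvalues, by \eqref{E:upper}. In between, the eigenvalues in the left half-plane stay bounded, and
the nonreal ones occur in conjugate pairs. So an eigenvalue passes through zero at some $\Omega>0$.
\end{proof}

We now specialize to the four sign choices, numbered as in \cite{TCD}.

\subsection{Case I: The focusing elliptic equation, $\alpha=\beta=1$}

The number $s_j$ is the positive root of $q_j(s)=s^2-2S_js-3d_j^2$, and
$q_3(s)-q_2(s)=(1-k^2)\big(3(1+k^2)-2s\big)$. So $s_3>s_2$ exactly when $s_2>\frac32(1+k^2)$, that is,
when
\[
B>B_*(k)=\frac34(1+k^2)+\frac{k^2}{1+k^2}.
\]
The curve $B=B_*(k)$ joins $(k,B)=(0,3/4)$ to the bright soliton at $(1,2)$. On the side of the
dn-type solutions, the instability sets in through a neutral mode in $\cE_3$, which has the period of
$\phi$. On the side of the cn-type solutions, it sets in through a neutral mode in $\cE_2$, which has
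twice that period.

In all cases $\rho_c<2$, and $\re\Omega<2$ by \eqref{E:upper}. The instability at $\rho=4$ and the
growth rates above $5$ reported in \cite{TCD} are therefore not features of \eqref{E:spec}.

\subsection{Cases II and III: The hyperbolic equations, $\alpha=-\beta$}

For either sign of $\alpha$, every NTP solution is unstable throughout
\[
0<\rho^2<k^2-B+\sqrt{(B-k^2)^2+3k^4},
\]
and also for $\rho^2$ between $h_1$ and $h_2$. We make no claim about other wavenumbers. In particular,
the ends of these intervals are not asserted to be cutoffs.

\subsection{Case IV: The defocusing elliptic equation, $\alpha=\beta=-1$}

Here $B<0<B_*(k)$, so the onset always doubles the period, and
\[
\rho_c^2=\sqrt{(1+|B|)^2+3}-(1+|B|)<1 .
\]
In the scaling \eqref{E:wave} this does not depend on $k$. Every periodic wave has the same cutoff as
the gray soliton with the same minimum density $|B|$.

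By \cite{BDN}, the spectrum of \eqref{E:spec} for $\alpha=-1$ and $\rho=0$ lies on the imaginary
$\Omega$-axis. Consider perturbations that are bounded in $x$ and have period $L_y$ in $y$. By
Theorem~\ref{T:ell}, the wave is spectrally stable with respect to all of them if and only if
\[
L_y\le 2\pi/\rho_c .
\]
In particular, all defocusing NTP solutions are spectrally stable when $L_y\le2\pi$.

\section{Summary}

We have found the complete set of unstable transverse wavenumbers for every NTP solution of the
elliptic cubic NLS equation. Apart from $\rho=0$, it is the single band $|\rho|<\rho_c$, with $\rho_c$
given by \eqref{E:rhoc}. The value of $\rho_c$ comes from the factorization \eqref{E:square}. The band
has no stable windows because the lowest eigenvalue of $H-\omega\sigma$ is simple where the
frequencies first collide.

The results concern the linearized equation. We have not treated nonlinear stability beyond the
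cutoff, nor determined the full unstable set for the hyperbolic equation.

\end{document}
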